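\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\bP}{\mathbf{\Phi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Counting the Iterations of Orthogonal Matching Pursuit:
A Short Proof of Exact Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal matching pursuit (OMP) builds the support of a sparse signal
one index at a time. Wang and Shim bounded the number of iterations it
needs in terms of restricted isometry constants, obtaining
$\lceil 2.8K\rceil$ for $K$-sparse signals when the constants are small.
In this paper, we derive their theorem from two elementary inequalities
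and one integral. The proof uses no induction, no sorting of the signal,
and no division of the iterations into stages. It also gives a smaller
bound for every value of the isometry constants.
\end{abstract}

\section{Introduction}

A basic task in compressed sensing is to reconstruct a vector
$\bx\in\mathbb{R}^n$ with at most $K$ nonzero entries from
\begin{equation}
\by=\bP\bx,
\end{equation}
where the matrix $\bP\in\mathbb{R}^{m\times n}$ is known. Orthogonal
matching pursuit (OMP)~\cite{pati} does this by repeatedly selecting the
column best correlated with the residual and refitting $\by$ on all
selected columns (see Table~\ref{tab:omp}). Its guarantees are commonly
stated through the restricted isometry property (RIP)~\cite{candes}. The
restricted isometry constant (RIC) $\delta_j$ is the least $\delta\ge0$
for which
\begin{equation}
(1-\delta)\|\bu\|_2^2\le\|\bP\bu\|_2^2\le(1+\delta)\|\bu\|_2^2
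\end{equation}
for all $j$-sparse $\bu$, and the RIP of order $j$ means $\delta_j<1$.

\begin{table}[t]
\centering
\caption{Orthogonal Matching Pursuit}\label{tab:omp}
\begin{tabular}{ll}
\hline\\[-6pt]
\textbf{Start} & $T^0=\emptyset$, $\hat\bx^0=\mathbf 0$, $\br^0=\by$.\\
\textbf{For} & $l=0,1,2,\dots$\\
\quad Select & $j\notin T^l$ maximizing $|\langle\phi_j,\br^l\rangle|$;\\
\quad Add & $T^{l+1}=T^l\cup\{j\}$;\\
\quad Fit & $\hat\bx^{l+1}\in
 \arg\min_{\mathrm{supp}(\bu)\subseteq T^{l+1}}\|\by-\bP\bu\|_2$;\\
\quad Subtract & $\br^{l+1}=\by-\bP\hat\bx^{l+1}$.\\[2pt]
\hline
\end{tabular}
\end{table}

One line of research allows OMP exactly $K$ iterations. Following
Davenport and Wakin~\cite{davenport}, it arrived at the condition
\begin{equation}\label{eq:mo}
\delta_{K+1}<\frac1{\sqrt{K+1}},
\end{equation}
which is sufficient and cannot be relaxed~\cite{wen,mo}.

A second line allows more iterations in exchange for an RIC that does not
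depend on $K$. Zhang~\cite{zhang} proved that $30K$ iterations suffice if
\begin{equation}
\delta_{31K}\le\frac13;
\end{equation}
see also~\cite{foucart,fr}. Wang and Shim~\cite{ws} refined his argument
and lowered the factor $30$ to any $c>4\log2\approx2.8$, for a small
enough RIC. Both proofs sort the entries of $\bx$, group them dyadically,
and chain exponential decay estimates over the groups. They then restart,
by induction on the number of missing indices. Cohen, Dahmen, and
DeVore~\cite{cdd} gave a structurally simpler proof of Zhang's theorem,
the simplest earlier one known to us. It avoids the restart, but it still
proceeds in stages, with a stopping index and a case distinction. It uses
$104K$ iterations at RIC $1/6$ and does not give the bound of~\cite{ws}.

In this paper, we prove the full theorem of Wang and Shim by counting all
iterations at once. For each threshold $t$, we bound the sum of the
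squared correlations over the iterations whose correlation is at most
$t$. Integrating over $t$ turns this sum into the number of iterations.
It turns the bound into a constant times the number of missing indices.

Our notation follows~\cite{ws}. We write $T$ for the support of $\bx$,
$\Gamma^l=T\setminus T^l$ for its part still missing after $l$ iterations,
and $N^l=|\Gamma^l|$. The columns of $\bP$ are $\phi_j$, its transpose is
$\bP'$, and $a_+=\max\{a,0\}$. Ties in Table~\ref{tab:omp} are broken
arbitrarily, and the iterates stay constant once all columns are selected.

\section{Recovery Guarantees for OMP}\label{sec:results}

If $T\subseteq T^l$, then $\br^l=\bP(\bx-\hat\bx^l)=\mathbf0$ and
$\bx-\hat\bx^l$ is $l$-sparse. Under the RIP of order $l$, this gives
$\hat\bx^l=\bx$. The question is therefore how soon $T^l$ contains $T$.

\begin{theorem}\label{thm:main}
Let $k\ge0$ be an integer and $c>0$. Suppose that $\bP$ has the RIP of
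order $s:=|T\cup T^{k+\lfloor cN^k\rfloor}|$. Then
$T\subseteq T^{k+\lfloor cN^k\rfloor}$ whenever
\begin{equation}\label{eq:new}
c\ge\frac{4(1+\delta_1)}{1-\delta_s}\cdot
\frac{1+\delta_{N^k}}{2+\delta_{N^k}-\delta_s}.
\end{equation}
In particular, $T\subseteq T^{k+\lceil cN^k\rceil}$ whenever
\begin{equation}\label{eq:ws}
c\ge-\frac{4(1+\delta_1)}{1-\delta_s}
\log\left(\frac12-\frac12
\sqrt{\frac{\delta_{N^k}+\delta_s}{1+\delta_{N^k}}}\right).
\end{equation}
\end{theorem}

The second assertion is the main theorem of Wang and
Shim~\cite[Theorem~1]{ws}. Both assertions are proved in
Section~\ref{sec:proof}.

For $k=0$ we have $N^0\le K$ and $s\le\lfloor(c+1)K\rfloor$. The right
side of \eqref{eq:new} increases with each of the three RICs, so we may
replace them all by $\delta_{\lfloor(c+1)K\rfloor}$. Since also
$\lceil cK\rceil\le\lfloor(c+1)K\rfloor$, we obtain the following.

\begin{theorem}\label{thm:uniform}
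If $\delta:=\delta_{\lfloor(c+1)K\rfloor}<1$ and
\begin{equation}\label{eq:uniform}
c\ge\frac{2(1+\delta)^2}{1-\delta},
\end{equation}
then $\hat\bx^{\lfloor cK\rfloor}=\hat\bx^{\lceil cK\rceil}=\bx$ for every
$K$-sparse $\bx$.
\end{theorem}

This contains \cite[Theorem~2]{ws}, whose hypothesis is \eqref{eq:ws}
with all three RICs replaced by $\delta$.

\begin{remark}[Comparison with \cite{ws}]
For $c=2.8$, condition \eqref{eq:uniform} allows $\delta\le1/9$, whereas
\cite{ws} asks for $\delta\le2\cdot10^{-5}$. For $\delta=1/3$ it gives
$c=16/3$ in place of $15.4$, and for $\delta=1/2$ it gives $c=9$ in place
of $30$.
\end{remark}

\begin{remark}[The logarithmic factor]
The right side of \eqref{eq:new} is less than
$4(1+\delta_1)/(1-\delta_s)$. Zhang's bound carries an additional
logarithm of the restricted condition number, which he conjectured to be
necessary~\cite[Section~III]{zhang}. For exact recovery from noiseless
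measurements it is not. The results of \cite{zhang,cdd} also cover noisy
data, which we do not consider.
\end{remark}

\begin{remark}[Every $c>1$ is attainable]\label{rem:eps}
One further inequality, not needed for the theorems above, relaxes
\eqref{eq:uniform} to
\begin{equation}\label{eq:sharper}
c\ge(1+\delta)\,\frac{1+\sqrt\delta}{1-\sqrt\delta}
\end{equation}
(see Appendix~\ref{app:eps}). The right side tends to $1$ as
$\delta\to0$. Hence, for every $c>1$, an RIC independent of $K$ guarantees
recovery of all $K$-sparse signals in $\lfloor cK\rfloor$ iterations.
This fails for $c=1$, because \eqref{eq:mo} is sharp. Livshitz and
Temlyakov~\cite{lt} earlier reached factors close to $1$ for random
signals, with high probability.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

Put $N=N^k$ and
\[
\alpha=1-\delta_s,\qquad\beta=1+\delta_N,\qquad\gamma=1+\delta_1,
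\]
so that \eqref{eq:new} reads
$c\ge4\gamma\bigl(\frac1\alpha-\frac1{\alpha+\beta}\bigr)$. Assume this,
and suppose for a contradiction that
$T\not\subseteq T^{k+\lfloor cN\rfloor}$. Let
\[
I=\{k,k+1,\dots,k+\lfloor cN\rfloor\},\qquad
\mu_l=\|\bP'\br^l\|_\infty .
\]
For $l\in I$, the vector $\bx-\hat\bx^l$ is nonzero and $s$-sparse. Thus
$0<\|\br^l\|_2^2=\langle\bP'\br^l,\bx-\hat\bx^l\rangle$, and so $\mu_l>0$.

To each $i\in\Gamma^k$ we attach a nonnegative ramp function,
\begin{align}
f_i(t)&=\min\bigl\{(2t|x_i|-\alpha x_i^2)_+,\ \beta x_i^2\bigr\}
\nonumber\\
&=(2t|x_i|-\alpha x_i^2)_+-\bigl(2t|x_i|-(\alpha+\beta)x_i^2\bigr)_+ .
\label{eq:ramp}
\end{align}

\begin{proposition}\label{prop}
For $l\in I$ and $t\ge\mu_l$,
\begin{align}
\mu_l^2&\le\gamma\bigl(\|\br^l\|_2^2-\|\br^{l+1}\|_2^2\bigr),
\label{eq:drop}\\
\|\br^l\|_2^2&\le\sum_{i\in\Gamma^k}f_i(t).\label{eq:res}
\end{align}
\end{proposition}

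Each inequality comes from expanding one square; see
Appendix~\ref{app:prop}.

\subsection{Main Argument}\label{sec:count}

We claim that, for every $t>0$,
\begin{equation}\label{eq:key}
\sum_{l\in I:\ \mu_l\le t}\mu_l^2\ \le\ \gamma\sum_{i\in\Gamma^k}f_i(t).
\end{equation}
This is clear if the left sum is empty. Otherwise, let $l_0$ be its first
index. Summing \eqref{eq:drop} over all $l\in I$ with $l\ge l_0$ bounds
the left side by $\gamma\|\br^{l_0}\|_2^2$, and \eqref{eq:res} applies
because $\mu_{l_0}\le t$.

Now integrate \eqref{eq:key} against $2t^{-3}\,dt$ on $(0,\infty)$. For
$\mu,a,\theta>0$,
\[
\int_\mu^\infty\mu^2\,\frac{2\,dt}{t^3}=1,\qquad
\int_0^\infty(2ta-\theta a^2)_+\frac{2\,dt}{t^3}=\frac4\theta .
\]
So each $l\in I$ contributes exactly $1$ to the left side. By
\eqref{eq:ramp}, each $f_i$ has integral
$\frac4\alpha-\frac4{\alpha+\beta}$, whatever the size of $x_i$. Therefore
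\begin{equation}\label{eq:count}
\lfloor cN\rfloor+1=|I|\le
4\gamma\Bigl(\frac1\alpha-\frac1{\alpha+\beta}\Bigr)N\le cN .
\end{equation}
This contradiction proves the first assertion.

\subsection{Proof that \eqref{eq:ws} Implies \eqref{eq:new}}

Let $\rho=\sqrt{1-\alpha/\beta}\in[0,1)$, which is the square root in
\eqref{eq:ws}. After division by $4\gamma/\alpha$, the right sides of
\eqref{eq:ws} and \eqref{eq:new} are the two ends of the chain
\[
-\log\frac{1-\rho}2\overset{(a)}{\ge}\frac{1+\rho}2
\overset{(b)}{\ge}\frac1{2-\rho^2}=\frac\beta{\alpha+\beta},
\]
where (a) is $-\log z\ge1-z$, and (b) holds because
$(1+\rho)(2-\rho^2)=2+\rho(1-\rho)(2+\rho)\ge2$.
Theorem~\ref{thm:main} follows.

\section{Conclusion}

We have obtained the iteration bound of Wang and Shim by integrating the
single inequality \eqref{eq:key}. Earlier proofs sort the entries and work
in stages in order to handle entries of very different sizes. Here the
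integral of each ramp does not depend on the size of the entry, so that
step disappears. The same count removes the logarithmic factor from the
bound and, with a small change, reaches every factor $c>1$.

\appendices
\numberwithin{equation}{section}

\section{Proof of Proposition~\ref{prop}}\label{app:prop}

Both parts use the normal equations of the least squares fit:
$\bP'\br^l$ vanishes on $T^l$.

\subsection{Upper bound for $\mu_l^2$}

The column $\phi$ selected next satisfies
$|\langle\phi,\br^l\rangle|=\mu_l$ and $\|\phi\|_2^2\le\gamma$. With
$u=\langle\phi,\br^l\rangle/\gamma$, the optimality of $\hat\bx^{l+1}$
gives
\[
\|\br^{l+1}\|_2^2\le\|\br^l-u\phi\|_2^2
\le\|\br^l\|_2^2-\mu_l^2/\gamma,
\]
which is \eqref{eq:drop}.

\subsection{Upper bound for $\|\br^l\|_2^2$}

Let $A=\{i\in\Gamma^l:2t|x_i|-\alpha x_i^2\le\beta x_i^2\}$ and
$B=\Gamma^l\setminus A$. Write $\bx-\hat\bx^l=\bw+\bv$, where $\bv$ equals
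$\bx$ on $B$ and is zero elsewhere. Then $\bw$ is supported in $T^l\cup A$
and equals $\bx$ on $A$. We have
\begin{align}
\|\br^l\|_2^2
&\overset{(a)}{=}2\langle\bP'\br^l,\bw\rangle-\|\bP\bw\|_2^2
 +\|\bP\bv\|_2^2\nonumber\\
&\overset{(b)}{\le}2t\sum_{i\in A}|x_i|-\alpha\sum_{i\in A}x_i^2
 +\beta\sum_{i\in B}x_i^2\nonumber\\
&=\sum_{i\in\Gamma^l}\min\bigl\{2t|x_i|-\alpha x_i^2,\ \beta x_i^2\bigr\}.
\label{eq:raw}
\end{align}
Here (a) is the expansion of $\|\bP\bv\|_2^2=\|\br^l-\bP\bw\|_2^2$. In
(b), the first term uses the normal equations and $\mu_l\le t$. The other
two use the RIP, since $\bw$ is $s$-sparse and $\bv$ is $N$-sparse. The
$i$th term of \eqref{eq:raw} is at most $f_i(t)$. As $f_i\ge0$ and
$\Gamma^l\subseteq\Gamma^k$, we obtain \eqref{eq:res}.

\begin{remark}[Origin of the ingredients]
Inequality \eqref{eq:drop} is standard. Identity (a), which compares the
iterate with a truncation of the signal, also underlies the one-step
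estimates of \cite{zhang,ws,cdd}; Zhang credits his estimate
to~\cite{ssz}. Those proofs turn it into a contraction for the residual,
whereas we keep it as a sum over coordinates. Integrating a threshold
inequality is a classical device, familiar from the $L^2$ maximal
inequalities of Hardy--Littlewood and Doob. To our knowledge, its use for
counting OMP iterations is new.
\end{remark}

\section{Proof of Remark~\ref{rem:eps}}\label{app:eps}

We repeat Section~\ref{sec:proof} with $k=0$, $\alpha=1-\delta$, and
$\beta=\gamma=1+\delta$. These are valid RIP bounds because
$s\le\lfloor(c+1)K\rfloor$. For $l\in I$, the RIP also gives
\begin{equation}\label{eq:lower}
\|\br^l\|_2^2\ge\alpha\|\bx-\hat\bx^l\|_2^2
\ge\alpha\sum_{i\in\Gamma^l}x_i^2 .
\end{equation}
Let $p\ge1$. Subtracting $p-1$ times \eqref{eq:lower} from $p$ times
\eqref{eq:raw} yields
\[
\|\br^l\|_2^2\le p\sum_{i\in\Gamma^l}
\min\bigl\{2t|x_i|-\tilde\alpha x_i^2,\ \tilde\beta x_i^2\bigr\},
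\]
where $\tilde\alpha=(2-1/p)\alpha$ and $\tilde\beta=2-\tilde\alpha$ are
both positive. So \eqref{eq:res} holds with $(\tilde\alpha,\tilde\beta)$
in place of $(\alpha,\beta)$ and an extra factor $p$. With $q=2p-1$, the
count of Section~\ref{sec:count} becomes
\[
|I|\le4p\gamma\Bigl(\frac1{\tilde\alpha}-\frac12\Bigr)N
=\frac{1+\delta}{1-\delta}\Bigl(1+\frac1q\Bigr)(1+q\delta)\,N .
\]
Take $q=1/\sqrt\delta$, or let $q\to\infty$ if $\delta=0$. The coefficient
of $N$ becomes $(1+\delta)(1+\sqrt\delta)^2/(1-\delta)$, which is the
right side of \eqref{eq:sharper}. We again reach the contradiction
$\lfloor cN\rfloor+1\le cN$. Hence $T\subseteq T^{\lfloor cK\rfloor}$, and
exact recovery follows as in Section~\ref{sec:results}.

\end{document}
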